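\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{main}}
\newtheorem*{corranges}{Corollary~\ref{ranges}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ex}{ex}

\title{Flag complexes, short holes and graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E45, 05C35, 13F55}

\begin{document}

\begin{abstract}
We estimate the largest sum of the Betti numbers in positive degrees of a flag
complex with $n$ vertices and no induced cycles of length $4,\dots,k-1$. For
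$k\ge 29$ we prove that it equals the largest cycle rank of an $n$-vertex graph
of girth at least $k$, up to a factor $n^{O(1/k^2)}$. No bound on the dimension
is assumed. In particular, graphs are asymptotically extremal when
$k/\sqrt{\log n}\to\infty$, and exactly extremal when
$k\ge(2+o(1))\log n/\log\log n$. The proof extracts a dense subgraph of large
girth from any such complex whose vertex links have large homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{ANT} Adiprasito, Nevo and Tancer asked how large the Betti numbers of
the clique complex of an $n$-vertex graph can be when an induced subgraph is
forbidden. With no restriction the total Betti number can be as large as
$4^{n/5}$, see~\cite{A}. The question was motivated by the case of short induced
cycles. A graph is \emph{$k$-large} if it has no induced cycles of length
$4,\dots,k-1$. Clique complexes of such graphs are the local models in the theory
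of simplicial nonpositive curvature, and they may have homology in any
degree~\cite{JS,O}. For $k=5$ it is shown in~\cite{ANT} that the largest total
Betti number lies between $\Omega(n^{3/2})$ and $n^{O(\log n)}$.

Our aim is to find this maximum when $k$ is large. The known approaches go
through counting faces. Dao, Huneke and Schweig~\cite{DHS} proved that the
homology of a $k$-large complex vanishes in degrees above $O(\log n/\log k)$,
which gives the bound $n^{O(\log n/\log k)}$. Goff~\cite{G} obtained analogues of
the Moore bound for face numbers of complexes of a given dimension. We do not
count faces. Instead we compare the problem directly with its one-dimensional
case, which is the classical problem of dense graphs of large girth.

Denote by $H(n,k)$ the maximum of $\beta_1+\beta_2+\cdots$ over the clique
complexes of all $k$-large graphs with at most $n$ vertices. Denote by $\ex(n,k)$
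the largest number of edges in a graph with $n$ vertices and girth at least $k$,
and put $r(n,k)=\ex(n,k)-n+1$. This is the largest first Betti number of such a
graph, so $H(n,k)\ge r(n,k)$. Our main result says that simplices of higher
dimension add very little.

\begin{thmmain}[Comparison Theorem]
There is an absolute constant $c$ such that for all $n\ge1$, all $k\ge 29$ and
every field of coefficients
$$
r(n,k)\le H(n,k)\le n^{c/k^2}\, r(n,k).
$$
\end{thmmain}

For fixed $k$ one has $r(n,k)=n^{1+\Theta(1/k)}$. The constant in this exponent
is unknown: it lies between $4/3-o(1)$ and $2+o(1)$, see~\cite{LUW,AHL}, and the
girth conjecture of Erd\H{o}s~\cite{E} predicts the latter value. The theorem
shows that $H(n,k)$ has the same constant, whatever it turns out to be. If $k$
grows with $n$, we get more.

\begin{corranges}
Let $k=k(n)$ and $n\to\infty$.
\begin{itemize}
\item[(a)] If $k/\sqrt{\log n}\to\infty$, then $H(n,k)=(1+o(1))\,r(n,k)$.
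\item[(b)] If $k\ge(2+\varepsilon)\log n/\log\log n$ for a fixed $\varepsilon>0$,
then $H(n,k)=r(n,k)$ for all large $n$.
\end{itemize}
\end{corranges}

The main tool is Theorem~\ref{extract}, which turns sets of mutually distant
vertices in the links of a $k$-large graph into a subgraph of girth at least $k$.
There is no loss in the girth, and only a constant factor is lost in the number
of edges. We note that our results do not cover $k<29$. In particular, we do not
answer the question of~\cite{ANT} whether $H(n,5)$ is polynomially bounded.

\medskip

Section~\ref{background} collects the definitions and the two known inequalities
we use. In Section~\ref{subgraphs} we construct subgraphs of large girth, first
from the homology in degree one and then from the links. Section~\ref{examples}
contains examples; they show that the Betti number in each positive degree can be
superlinear. In Section~\ref{comparison} we replace links by small homotopy
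equivalent graphs and prove the Comparison Theorem. Its consequences, including
one for monomial ideals, are given in Section~\ref{consequences}.

\section{Flag complexes and graphs of large girth}
\label{background}

All graphs are finite and simple, and logarithms are natural. Homology is taken
with coefficients in a fixed field; no constant depends on this field.

\subsection{Flag complexes}

\subsubsection{Definitions}
The \emph{clique complex} $X(G)$ of a graph $G$ is the simplicial complex whose
simplices are the cliques of $G$. For a set $A$ of vertices we write $X(A)$ for
the clique complex of the subgraph induced on $A$. We denote by $N(u)$ the set of
neighbours of a vertex $u$. The \emph{link} $\lk u$ is the subgraph induced on
$N(u)$, and the \emph{star} of $u$ is the cone $\St u=X(N(u)\cup\{u\})$.

A \emph{hole} is an induced cycle of length at least $4$. For $k\ge4$, a graph is
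\emph{$k$-large} if it has no holes of length less than $k$. Induced subgraphs of
a $k$-large graph, in particular its links, are $k$-large.

Put
$$
\beta_d(G)=\dim H_d(X(G)),\qquad h(G)=\sum_{d\ge1}\beta_d(G).
$$
For a real $x\ge0$ let $H(x,k)$ be the maximum of $h(G)$ over all $k$-large
graphs $G$ with at most $x$ vertices. The empty graph is allowed and has $h=0$.

\subsubsection{Deleting a vertex}
The complex $X(G)$ is the union of $X(G-u)$ and the cone $\St u$, and these
intersect in $X(\lk u)$. The Mayer--Vietoris sequence gives the standard
inequality (cf.~\cite{A})
\begin{equation}
\label{mv}
\beta_d(G)\le\beta_d(G-u)+\beta_{d-1}(\lk u)\qquad\text{for } d\ge2.
\end{equation}

\subsection{Graphs of large girth}
A graph has \emph{girth at least $k$} if it has no cycles of length less than
$k$. Besides $\ex(n,k)$ and $r(n,k)$ we use the density
$$
\delta(n,k)=\ex(n,k)/n .
$$
Attaching a pendant edge shows that $r(n,k)$ is non-decreasing in $n$. Taking
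$\lfloor n/m\rfloor\ge n/(2m)$ disjoint copies of an extremal graph on $m$
vertices, we get
\begin{equation}
\label{mono}
\delta(m,k)\le2\,\delta(n,k)\qquad\text{for } 1\le m\le n .
\end{equation}

Alon, Hoory and Linial~\cite{AHL} proved that a graph of average degree $D\ge2$
and girth at least $2\rho+1$ has at least $1+D\sum_{i=0}^{\rho-1}(D-1)^i$
vertices. This number exceeds $(D-1)^\rho$. Hence, with
$\rho=\lfloor(k-1)/2\rfloor$, we have the \emph{Moore bound}
\begin{equation}
\label{moore}
\delta(n,k)\le\frac{1+n^{1/\rho}}2\le\frac{1+n^{3/k}}2\le n^{3/k}
\qquad\text{for } k\ge6 .
\end{equation}

\section{Construction of subgraphs of large girth}
\label{subgraphs}

Throughout this section $k\ge4$.

\subsection{Subgraphs arising from the first homology}

\begin{lemma}
\label{first}
The maximum of $\beta_1(G)$ over all $k$-large graphs $G$ with $n\ge1$ vertices
is $r(n,k)$.
\end{lemma}

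\begin{proof}
A graph of girth at least $k$ is $k$-large and coincides with its clique complex.
If it has $\ex(n,k)$ edges, then $\beta_1\ge r(n,k)$.

Conversely, let $G$ be $k$-large. A cycle of length less than $k$ in $G$ is
either a triangle or has a chord. By induction on the length, it is
null-homologous in $X(G)$. Choose a spanning subgraph $\Gamma\subset G$ with as
few edges as possible such that $H_1(\Gamma)\to H_1(X(G))$ is onto, where
$\Gamma$ is regarded as a one-dimensional complex. This map is also injective.
Indeed, let $z\ne0$ lie in its kernel, and let $e$ be an edge in the support
of~$z$. Subtracting multiples of $z$, we can represent every class by a cycle
avoiding $e$, contrary to the minimality of $\Gamma$.

Therefore $\Gamma$ has girth at least $k$ and cycle rank $\beta_1(G)$. Joining
its components by bridges, we obtain a connected graph of girth at least $k$ with
$n-1+\beta_1(G)$ edges. Thus $\beta_1(G)\le r(n,k)$.
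\end{proof}

\begin{cor}
\label{zero}
If $x<k$, then $H(x,k)=0$.
\end{cor}

\begin{proof}
For $n<k$ we have $r(n,k)=0$, so $\beta_1$ vanishes by Lemma~\ref{first}. The
higher Betti numbers vanish by~\eqref{mv} and induction on the number of
vertices.
\end{proof}

\subsection{Subgraphs arising from the links}

\begin{defin}
A subgraph $\Gamma$ of $G$ is \emph{spread} if the $\Gamma$-neighbours of every
vertex are pairwise non-adjacent in $G$.

A set of vertices of a graph $L$ is \emph{separated} if any two of its elements
are at distance at least $4$ in $L$. Vertices in different components are at
infinite distance.
\end{defin}

\begin{theorem}
\label{extract}
Let $G$ be a $k$-large graph with $n\ge1$ vertices. For every vertex $u$ let
$I(u)$ be a separated set in the graph $\lk u$. Then
$$
\sum_{u}|I(u)|\le6\ex(n,k).
$$
\end{theorem}

The proof is based on the following observation.

\begin{lemma}
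\label{spread}
A spread subgraph $\Gamma$ of a $k$-large graph $G$ has girth at least $k$.
\end{lemma}

\begin{proof}
Suppose that $C$ is a cycle of length $\ell<k$ in $\Gamma$. Since $\Gamma$ is
spread, $\ell\ge4$, and vertices at distance $2$ along $C$ are non-adjacent in
$G$. As $C$ is not a hole of $G$, it has a chord. Choose a chord whose ends are
at the least distance $j$ along $C$; then $j\ge3$. This chord and an arc of
length $j$ between its ends form a hole of length $j+1<k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extract}]
Call an ordered pair $(u,v)$ an \emph{arrow} if $v\in I(u)$. We need to bound the
number of arrows. For each vertex $v$ put $J(v)=\{u\mid v\in I(u)\}$, and choose
a maximal matching $M_v$ in the subgraph of $G$ induced on $J(v)$. Call the arrow
$(u,v)$ \emph{matched} if $M_v$ covers $u$. In this case let $p(u,v)$ be the
vertex matched with $u$ in $M_v$.

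\smallskip
\emph{Matched arrows.} Let $\Gamma_1$ be the union of all the matchings $M_v$.
The $\Gamma_1$-neighbours of $u$ are the vertices $p(u,v)$, where $(u,v)$ runs
over the matched arrows starting at $u$. The vertex $p(u,v)$ is adjacent to both
$u$ and $v$, so it is a neighbour of $v$ in $\lk u$. Distinct $v,v'\in I(u)$ are
at distance at least $4$ in $\lk u$. Hence $p(u,v)$ and $p(u,v')$ are at distance
at least $2$ in $\lk u$, that is, they are distinct and non-adjacent in $G$.

Thus $\Gamma_1$ is spread, and the degree of $u$ in $\Gamma_1$ equals the number
of matched arrows starting at $u$. By Lemma~\ref{spread}, there are at most
$2\ex(n,k)$ matched arrows.

\smallskip
\emph{Unmatched arrows.} For a uniformly random set $S$ of vertices, a given
arrow starts in $S$ and ends outside $S$ with probability $1/4$. Fix $S$ for
which at least a quarter of the unmatched arrows have this property. These arrows
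give pairwise distinct edges of $G$; let $\Gamma_2$ be the subgraph they form.

The $\Gamma_2$-neighbours of a vertex $u\in S$ lie in $I(u)$, so they are
pairwise non-adjacent. The $\Gamma_2$-neighbours of a vertex $v\notin S$ are
vertices of $J(v)$ not covered by $M_v$. They are pairwise non-adjacent because
$M_v$ is maximal. Thus $\Gamma_2$ is spread, and by Lemma~\ref{spread} there are
at most $4\ex(n,k)$ unmatched arrows.
\end{proof}

\section{Examples of complexes without short holes}
\label{examples}

\subsection{Many faces and little homology}
Replace every vertex of a $k$-cycle by a clique with $n/k$ vertices, and join
consecutive cliques completely. The resulting graph is $k$-large, and its clique
complex is homotopy equivalent to a circle. However, all its vertices have degree
$3n/k-1$, and the number of faces is exponential in $n/k$. So a $k$-large graph
need not have a small link. In Section~\ref{comparison} we show that it always
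has a link which is small up to homotopy equivalence.

\subsection{Large homology in a given degree}
The next example shows that no single degree can be neglected when $k$ is fixed.

\begin{prop}
\label{degree}
For every $d\ge2$ and $k\ge6$ there is $\gamma>0$ such that for all large $n$
some $k$-large graph $G$ with $n$ vertices has
$\beta_d(G)\ge\gamma\, n^{1+1/(k-2)}$.
\end{prop}

\begin{proof}
Januszkiewicz and \'Swi\k{a}tkowski~\cite[Section~19]{JS} constructed finite
$k$-large graphs $K$ for which $X(K)$ is an orientable $d$-dimensional
pseudomanifold (see also~\cite{O} for a construction of $k$-large complexes from
finite quotients of Coxeter groups). In particular, $\beta_d(K)\ge1$. Let $s$ be
the number of vertices of $K$.

We use the deletion method of Erd\H{o}s and Hajnal~\cite{EH}. Select each
$s$-element subset of an $n$-element set independently with probability
$p=\varepsilon n^{1/(k-2)-(s-1)}$, and call the selected sets \emph{blocks}. For
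large $n$ the expected number of blocks is at least
$\varepsilon n^{1+1/(k-2)}/(2\,s!)$. The expected number of cycles of length
$2\ell$ in the incidence graph of points and blocks is at most
$n^\ell(n^{s-2}p)^\ell=(\varepsilon n^{1/(k-2)})^\ell$. For large $n$ the sum of
these numbers over $2\le\ell<k$ is at most $k\varepsilon^{k-1}n^{1+1/(k-2)}$. Fix
a small $\varepsilon$ and delete one block from each such cycle. For some outcome
this leaves at least $\gamma n^{1+1/(k-2)}$ blocks, and their incidence graph has
girth at least $2k$.

Place a copy of $K$ on each block, and let $G$ be the union. Two blocks share at
most one point, so the copies are edge-disjoint induced subgraphs. A cycle of
length less than $k$ in $G$ which uses edges of different copies would give a
non-backtracking closed walk of length less than $2k$ in the incidence graph.
Hence every such cycle lies in one copy. It follows that $G$ is $k$-large, and
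that every clique with at least two vertices lies in exactly one copy. So
$H_d(X(G))$ is the direct sum of the groups $H_d$ of the copies.
\end{proof}

\section{Comparison of complexes with graphs}
\label{comparison}

\subsection{Contraction of links}
Given a partition of the vertices of a graph, the \emph{quotient graph} has the
parts as vertices, and two distinct parts are adjacent if some edge joins them.
The first lemma is a special case of the known fact that an edge satisfying the
link condition can be contracted without changing the homotopy type
(see~\cite{ALS}). We include a proof.

\begin{lemma}
\label{edge}
Let $uv$ be an edge of a $5$-large graph $L$. Then $X(L)$ is homotopy equivalent
to $X(L/uv)$.
\end{lemma}

\begin{proof}
Put $Y=X(L-u-v)$, $Z=\St u\cup\St v$ and $A=(N(u)\cup N(v))\setminus\{u,v\}$.
Then $X(L)=Y\cup Z$. The two stars and their intersection are cones, so $Z$ is
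contractible.

Suppose that a clique in $A$ lies neither in $N(u)$ nor in $N(v)$. Then it
contains vertices $x\in N(u)\setminus N(v)$ and $y\in N(v)\setminus N(u)$, and
$u,x,y,v$ is a hole of length $4$. This is impossible, so $Y\cap Z=X(A)$.

The complex $X(L/uv)$ is the union of $Y$ and a cone over $X(A)$. Collapsing this
cone to a point gives the same space as collapsing $Z$ to a point in $X(L)$. Both
collapses are homotopy equivalences.
\end{proof}

\begin{lemma}
\label{quotient}
Let the vertices of a $k$-large graph $L$ be partitioned into sets inducing
connected subgraphs of diameter at most $6$. Then every hole of the quotient
graph has length at least $k/7$.
\end{lemma}

\begin{proof}
Let the parts $P_i$, $i\in\mathbb Z/\ell$, form a hole of the quotient graph, and
let $L_0$ be the subgraph of $L$ induced on their union. Give an oriented edge of
$L_0$ weight $1$ if it goes from some $P_i$ to $P_{i+1}$, weight $-1$ if it goes
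from $P_{i+1}$ to $P_i$, and weight $0$ if it stays in one part. There are no
other edges.

Choose an edge between each two consecutive parts, and connect these edges by
shortest paths inside the parts. We get a cycle of length at most $7\ell$ and
weight $\ell$. Now let $C$ be a shortest cycle of non-zero weight in $L_0$. A
chord would split $C$ into two shorter cycles, one of which has non-zero weight,
so $C$ is induced. Since $\ell\ge4$, every triangle of $L_0$ lies in the union of
two consecutive parts and has weight $0$. Thus $C$ is a hole, and $k\le7\ell$.
\end{proof}

\begin{lemma}
\label{model}
Let $k\ge29$, and let $L$ be a $k$-large graph with an inclusion-maximal
separated set $I$ of size $t$. Then there are
\begin{itemize}
\item[(a)] a $\lceil k/7\rceil$-large graph $\overline L$ with $t$ vertices, and
\item[(b)] a $k$-large graph $L'$ with at most $3t^2$ vertices,
\end{itemize}
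such that $X(\overline L)$ and $X(L')$ are homotopy equivalent to $X(L)$.
\end{lemma}

\begin{proof}
By maximality, every vertex is at distance at most $3$ from $I$. Join each vertex
outside $I$ to one neighbour which is closer to $I$. This gives a spanning forest
$F$ consisting of $t$ trees of depth at most $3$, rooted at the elements of $I$.
Let $\overline L$ be the quotient of $L$ by the components of $F$. By
Lemma~\ref{quotient}, it is $\lceil k/7\rceil$-large.

We pass from $L$ to $\overline L$ by contracting the edges of $F$ one at a time.
Each intermediate graph is a quotient of $L$ by a partition into subtrees of $F$,
and these have diameter at most $6$. Since $k/7>4$, it is $5$-large by
Lemma~\ref{quotient}. So Lemma~\ref{edge} applies at every step, which
proves~(a).

For each edge of $\overline L$ choose one edge of $L$ joining the two
corresponding trees. Mark both of its ends and all vertices on the paths in $F$
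from these ends to the roots. Mark also all the roots. At most
$t+6\binom t2\le3t^2$ vertices are marked. Let $L'$ be the subgraph induced on
them. It is $k$-large, and $F$ restricts to a spanning forest of $L'$ with the
same roots and of depth at most $3$. The quotient of $L'$ by this forest is again
$\overline L$. By the argument above, $X(L')$ is homotopy equivalent to
$X(\overline L)$, which proves~(b).
\end{proof}

Together with Theorem~\ref{extract}, this gives two recursive inequalities.

\begin{prop}
\label{recursion}
Let $n\ge1$, $k\ge29$ and $a=12\,\delta(n,k)$. Then
\begin{align}
H(n,k)&\le r(n,k)+n\,H(a,\lceil k/7\rceil),\label{rec1}\\
H(n,k)&\le r(n,k)+n\,H(3a^2,k).\label{rec2}
\end{align}
\end{prop}

\begin{proof}
Denote by $T$ the smaller of $H(a,\lceil k/7\rceil)$ and $H(3a^2,k)$. Consider
any $k$-large graph with $m$ vertices, $1\le m\le n$. Choose an inclusion-maximal
separated set $I(u)$ in the link of each vertex. By Theorem~\ref{extract}
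and~\eqref{mono}, some vertex $u$ satisfies $|I(u)|\le6\,\delta(m,k)\le a$. By
Lemma~\ref{model}, $h(\lk u)\le T$.

Now let $G$ be a $k$-large graph with at most $n$ vertices. Delete its vertices
one by one, each time choosing a vertex whose link in the current graph has
$h\le T$. Summing~\eqref{mv} over all steps and all $d\ge2$, we get
$\sum_{d\ge2}\beta_d(G)\le nT$. Finally, $\beta_1(G)\le r(n,k)$ by
Lemma~\ref{first}.
\end{proof}

\subsection{Comparison Theorem}

\begin{theorem}[Comparison Theorem]
\label{main}
There is an absolute constant $c$ such that for all $n\ge1$, all $k\ge 29$ and
every field of coefficients
$$
r(n,k)\le H(n,k)\le n^{c/k^2}\, r(n,k).
$$
\end{theorem}

We will deduce the theorem from~\eqref{rec1}. This inequality cannot be iterated
indefinitely, since it decreases $k$. Inequality~\eqref{rec2} is less precise but
preserves $k$, and we use it to obtain preliminary estimates.

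\begin{lemma}
\label{rough}
There are absolute constants $C_0,C_1,C_2$ such that the following hold for all
$k\ge29$.
\begin{itemize}
\item[(a)] $H(x,k)\le C_0x^2$ for $x\ge0$.
\item[(b)] $H(x,k)\le C_1x^{1+12/k}$ for $x\ge0$.
\item[(c)] $H(x,k)\le C_2\,xy\,e^{12y}$ for $x\ge k$, where $y=(\log x)/k$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to prove (a) and (b) for a positive integer $x=n$.
By~\eqref{moore}, the number $a=12\,\delta(n,k)$ satisfies
$$
3a^2\le432\,n^{6/k}\le432\,n^{1/4}.
$$

(a) Put $n_0=864^4$ and $C_0=2^{n_0}$. For $n\le n_0$ the claim holds because a
complex with $n$ vertices has at most $2^n$ simplices. For $n>n_0$ we have
$3a^2\le\sqrt n/2$. So \eqref{rec2} and induction on $n$ give
$$
H(n,k)\le\frac{n^2}2+n\cdot\frac{C_0n}4\le C_0n^2 .
$$

(b) By \eqref{rec2}, \eqref{moore} and (a),
$$
H(n,k)\le n^{1+3/k}+432^2C_0\,n^{1+12/k},
$$
so we can take $C_1=1+432^2C_0$.

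(c) Put $C_2=1000\,C_1$. If $y\ge10^{-3}$, the claim follows from (b), since
$x^{12/k}=e^{12y}$. Let $y<10^{-3}$, and put $n=\lfloor x\rfloor$. Then
$k>1000\log x>1000$, and by~\eqref{moore}
$$
12\,\delta(n,k)\le12\,e^{3y}<13<k/7 .
$$
So the last term of~\eqref{rec1} vanishes by Corollary~\ref{zero}.
Using~\eqref{moore} once more, we get
$$
H(x,k)\le r(n,k)\le\frac{n(n^{3/k}-1)}2+1\le\frac{x(e^{3y}-1)}2+1\le2xy+1 .
$$
Since $xy\ge\log x\ge1$, this is at most $3xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first inequality follows from Lemma~\ref{first}. We prove the second one. If
$n<k$, both sides vanish by Corollary~\ref{zero}. So let $n\ge k$. Then
$r(n,k)\ge1$, as the $n$-cycle shows.

If $k\le196$, Lemma~\ref{rough}(a) gives
$H(n,k)\le n^{2+\log_2C_0}\,r(n,k)$. This is enough, provided
$c\ge196^2(2+\log_2C_0)$.

Let $k\ge197$. Write $r=r(n,k)$, $\delta=\delta(n,k)$, $a=12\delta$ and
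$k'=\lceil k/7\rceil\ge29$. If $a<k'$, then $H(n,k)\le r$ by~\eqref{rec1} and
Corollary~\ref{zero}. Assume now that $a\ge k'$, so that $\delta\ge29/12$. This
has two consequences. First, $\delta>2$, hence $r>n(\delta-1)>n\delta/2$ and
$$
na\le24\,r .
$$
Second, $\delta^3>12$, hence $a\le\delta^4$. By~\eqref{moore}, the number
$y=(\log a)/k'$ satisfies
$$
y\le\frac{4\log\delta}{k/7}\le\frac{84\log n}{k^2}.
$$
Now \eqref{rec1} and Lemma~\ref{rough}(c), applied to $H(a,k')$, give
$$
H(n,k)\le r+C_2\,na\,y\,e^{12y}\le r\,(1+24\,C_2\,y\,e^{12y})
\le r\,e^{(24C_2+12)y}.
$$
The right-hand side is at most $n^{c/k^2}r$, provided $c\ge84(24C_2+12)$.
\end{proof}

\section{Consequences}
\label{consequences}

\subsection{Growth of the Betti numbers}

\begin{cor}
\label{ranges}
Let $k=k(n)$ and $n\to\infty$.
\begin{itemize}
\item[(a)] If $k/\sqrt{\log n}\to\infty$, then $H(n,k)=(1+o(1))\,r(n,k)$.
\item[(b)] If $k\ge(2+\varepsilon)\log n/\log\log n$ for a fixed $\varepsilon>0$,
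then $H(n,k)=r(n,k)$ for all large $n$.
\end{itemize}
\end{cor}

\begin{proof}
In (a) we have $n^{c/k^2}\to1$, so Theorem~\ref{main} applies. In (b) put
$\rho=\lfloor(k-1)/2\rfloor$. For large $n$ we have $\rho\log(k/84)>\log n$.
By~\eqref{moore}, $12\,\delta(n,k)\le12\,n^{1/\rho}<k/7$. So the last term
of~\eqref{rec1} vanishes by Corollary~\ref{zero}, and $H(n,k)=r(n,k)$.
\end{proof}

For fixed $k$ consider the growth exponents
$$
\eta_k=\limsup_{n\to\infty}\frac{\log H(n,k)}{\log n},\qquad
\epsilon_k=\limsup_{n\to\infty}\frac{\log\ex(n,k)}{\log n}.
$$
Let $\eta_{k,d}$ be defined in the same way as $\eta_k$, with $\beta_d$ in place
of $h$.

\begin{cor}
\label{exponents}
For $k\ge29$ we have $\epsilon_k\le\eta_k\le\epsilon_k+c/k^2$, and
$$
\lim_{k\to\infty}\frac{\eta_k-1}{\epsilon_k-1}=1 .
$$
Moreover, $1+1/(k-2)\le\eta_{k,d}\le\epsilon_k+c/k^2$ for every $d\ge2$.
\end{cor}

\begin{proof}
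The deletion argument in the proof of Proposition~\ref{degree}, with $s=2$, gives
$\ex(n,k)=\Omega(n^{1+1/(k-2)})$ for fixed $k$. Hence $r(n,k)\sim\ex(n,k)$ and
$\epsilon_k-1\ge1/(k-2)$. The claims now follow from Theorem~\ref{main} and
Proposition~\ref{degree}.
\end{proof}

\subsection{Monomial ideals with linear syzygies}
Let $G$ be a graph, let $R$ be the polynomial ring on its vertices, and let
$\mathfrak a\subset R$ be the ideal generated by the products of pairs of
distinct non-adjacent vertices. The ring $R/\mathfrak a$ has \emph{property
$N_p$} if its graded Betti numbers $\beta_{i,j}$ vanish for $1\le i\le p$ and
$j\ne i+1$. By~\cite[Theorem~2.1]{EGHP}, this holds if and only if $G$ is
$(p+3)$-large. For a set $\sigma$ of variables, Hochster's
formula~\cite[Corollary~5.12]{MS} states that the multigraded Betti number
$\beta_{i,\sigma}(R/\mathfrak a)$ equals
$\dim\widetilde H_{|\sigma|-i-1}(X(\sigma))$. So Theorem~\ref{main} bounds the
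number of non-linear syzygies in a given multidegree.

\begin{cor}
Let $R/\mathfrak a$ have property $N_p$ with $p\ge26$, and let $\sigma$ be a set
of $n\ge1$ variables. Then
$$
\sum_{i\le n-2}\beta_{i,\sigma}(R/\mathfrak a)\le n^{c/(p+3)^2}\,r(n,p+3).
$$
For every $n$ and $p$ there is such an ideal for which the sum equals $r(n,p+3)$.
\end{cor}

\begin{remark}
We do not know whether the factor $n^{c/k^2}$ in Theorem~\ref{main} is needed,
that is, whether $\eta_k>\epsilon_k$ for large $k$. We also do not know whether
$(\eta_{k,d}-1)/(\epsilon_k-1)$ tends to $1$ for a fixed $d\ge2$. By
Corollary~\ref{exponents} and~\eqref{moore}, this ratio lies between $1/2-o(1)$
and $1+o(1)$.
\end{remark}

\end{document}
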